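\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,times}
\usepackage[margin=1in]{geometry}

\newtheorem{theo}{Theorem}
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{co}[theo]{Corollary}
\newtheorem{defn}[theo]{Definition}
\newenvironment{proof}{\noindent\textbf{Proof:~}}{\hfill\rule{1.6mm}{3mm}\medskip}
\newcommand{\bR}{\boldsymbol{R}}
\newcommand{\brho}{\boldsymbol{\rho}}
\newcommand{\bx}{\boldsymbol{x}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\SW}{\mathcal{R_{SW}}}
\newcommand{\Dc}{\mathcal{D}_{convex}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{How Much Anarchy Does Correlation Induce?\\ The Exact Price of Anarchy of Selfish Distributed Compression}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider min-cost multicast of correlated sources under network coding, where each terminal selfishly chooses its flows and its Slepian-Wolf rates. For $N$ terminals, monomial edge costs of degree $k$ and equally split convex source costs, Ramamoorthy, Roychowdhury and Singh bounded the price of anarchy (POA) by $\max\{N/k,k/N\}$. They asked how it depends on the Slepian-Wolf polytope and on the cost-splitting mechanism. We determine the POA exactly, for every polytope and every class of edge costs closed under rescaling. It depends on the polytope only through $\theta=\min_s H(X_s|X_{-s})/H(X_s)$. For linear edge costs, for instance, it equals $N-(N-1)\theta$. We also find the exact worst case over all polytopes when the source costs are restricted to a class. We then prove that, for each $\theta$, the equal split has the smallest worst-case POA among all smooth monotone splitting mechanisms. For $\theta=0$ it remains optimal against mechanisms that know the source costs. On the other hand, it can be beaten by a mechanism tailored to a single polytope. The main tools are a variational form of the equilibrium conditions and a convex envelope attached to the class of edge costs.
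\end{abstract}

\section{Introduction}

When correlated sources are multicast over a network, each terminal has two decisions to make: how much rate to draw from each source, and how to route it. Network coding lets the terminals share the edges and the encoders, so the costs of both must be divided among them. A terminal that minimizes its own bill may then weigh routing against compression differently from a central planner. With independent sources this cannot affect the rates, which are forced. With correlated sources it can.

Ramamoorthy, Roychowdhury and Singh \cite{RRS} modeled this situation as the \emph{Distributed Compression Game} and studied its Wardrop equilibria. Suppose that there are $N$ terminals, the edge costs are monomials of degree $k$, and the source costs are convex and split equally. They proved that the price of anarchy (POA) is one for independent sources and at most $\max\{N/k,k/N\}$ in general. They also gave an example with linear edge costs and quadratic source costs whose POA exceeds $(1+N)/5$, and one with cubic costs whose POA is slightly above one. Among their open problems are the exact dependence of the POA on the Slepian-Wolf polytope, even for two sources, and the performance of other splitting mechanisms. This paper addresses both.

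\subsection{Our Results}

The relevant measure of correlation is
\begin{equation}\label{theta}
\theta=\min_{s}\frac{H(X_s|X_{-s})}{H(X_s)}\in[0,1],
\end{equation}
where $X_{-s}$ denotes all sources other than $s$. It equals one exactly when the sources are independent, and zero exactly when some source is a function of the others.

\begin{itemize}
\item[i)] \textit{The exact POA of every polytope.} For every Slepian-Wolf polytope and every class of edge costs closed under rescaling, the POA under the mechanism of \cite{RRS} equals
\[
\sup_{\theta\le u\le 1/\theta}\ \frac{1+N(u-1)_+}{\Gamma(u)+N(1-u)_+},
\]
where $\Gamma$ is a convex function determined by the class (Theorem \ref{main}). For monomials $\Gamma(u)=u^k$. Corollary \ref{closed} gives closed forms for monomials and polynomials. It shows that $\max\{N/k,k/N\}$ is tight only for $k=1$ and $k=N$, and that it is off by a factor of order $\log k$ as $k\to\infty$.

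\item[ii)] \textit{Restricted source costs.} We find the exact worst case over all polytopes for every pair of cost classes closed under rescaling (Theorem \ref{restricted}). For linear edge costs and quadratic source costs, where \cite{RRS} placed the POA between $(1+N)/5$ and $N$, it is $N^2/(2N-1)$.

\item[iii)] \textit{Optimality of the equal split.} For each $\theta$, no smooth monotone mechanism has a smaller worst-case POA than the one in (i). For $\theta=0$ this holds even if the mechanism may depend on the source cost functions (Theorem \ref{optimal}). For monomials with $k\ne N$, every monotone mechanism has POA above one on every correlated polytope (Theorem \ref{always}). The natural strengthening, that the equal split is optimal for each individual polytope, is false (Theorem \ref{tailored}).
\end{itemize}

\subsection{Background and Related Work}

The rate region for distributed compression is due to Slepian and Wolf \cite{SW}, and Ho et al.\ \cite{Ho} extended it to multicast with network coding. Selfish multicast without correlation was studied by Bhadra et al.\ \cite{BSG}, whose edge-splitting rule is used in \cite{RRS} and here. Boyle and Weber \cite{BW} study the centralized choice of rates and flows. We know of no improvement on the POA bounds of \cite{RRS}.

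Our upper bounds follow the variational and smoothness methods of selfish routing \cite{R03,CSS,R15}. For $\theta=1$ our formula reduces to the Pigou bound of Roughgarden \cite{R03}. The two constants that we obtain for monomials at $\theta=0$ also arise in routing with altruistic or toll-sensitive users, studied by Chen and Kempe \cite{CK} and by Meir and Parkes \cite{MP}. There too, one part of the cost is perceived with the wrong weight. Building a tight instance from two extremal inequalities, as in Theorem \ref{restricted}, is an idea from \cite{R15}.

Cost-sharing rules that minimize the POA have been studied for network design and resource selection games \cite{CRV,GKR}, including rules that know the cost functions \cite{CGLS}, and for divisible demands \cite{HM}. The obstruction behind Theorem \ref{always} is the conflict between budget balance and marginal incentives identified by Holmstr\"om \cite{Hol}. These works do not treat Slepian-Wolf constraints.

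\section{The Model}

We use the model of \cite{RRS}. A directed graph contains a set $S=\{1,\dots,N_S\}$ of sources and a disjoint set $T$ of $N$ terminals. Every terminal is reachable from every source, and $\cP_{s,t}$ is the set of paths from $s$ to $t$. Source $s$ observes a discrete memoryless source $X_s$ with $0<H(X_s)<\infty$. Writing $r(U)=\sum_{s\in U}r_s$, the Slepian-Wolf polytope and its minimal face are
\[
\SW=\{r: r(U)\ge H(X_U|X_{-U})\ \ \forall U\subseteq S\},\qquad B=\{r\in\SW: r(S)=H(X_S)\}.
\]
A set $U$ is \emph{tight} for $r$ if its inequality holds with equality.

\subsection{Flows, Rates and Costs}

A \emph{flow-rate} $(f,R)$ consists of path flows $f_P\ge0$ and rates $R_{s,t}$. Put $\bR_t=(R_{s,t})_{s\in S}$ and $\brho_s=(R_{s,t})_{t\in T}$. The flow-rate is \emph{feasible} if $\bR_t\in\SW$ and $\sum_{P\in\cP_{s,t}}f_P\ge R_{s,t}$ for all $s,t$. Let $x_{e,t}$ be the flow to terminal $t$ on edge $e$, and let $\bx_e=(x_{e,t})_{t\in T}$. Fix $1\le m,n<\infty$ and put $z_e=\|\bx_e\|_n$ and $y_s=\|\brho_s\|_m$. The social cost is
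\[
C(f,R)=A+D,\qquad A=\sum_e c_e(z_e),\qquad D=D(R)=\sum_s d_s(y_s).
\]
An \emph{edge cost} $c$ is convex and differentiable on $[0,\infty)$, with $c(0)=0$ and $c(z)>0$ for $z>0$. We write $\ell(z)=c(z)/z$ and $\ell(0)=c'(0)$. A \emph{source cost} $d$ is convex, differentiable, nonnegative and nondecreasing, and $\Dc$ is the class of all source costs. We allow source costs to vanish; the remark after Lemma \ref{prescribe} treats strictly positive ones.

A nonempty class is \emph{closed under rescaling} if, together with $c$, it contains $z\mapsto a\,c(bz)$ for all $a,b>0$. Examples are the monomials $az^k$ of a fixed degree $k\ge1$, denoted $\cC_k$ for edges and $\cD_k$ for sources. Another example is the class $\cC_{\le k}$ of nonzero polynomials of degree at most $k$ with nonnegative coefficients and no constant term.

\subsection{Cost Splitting and Wardrop Flow-Rates}

Terminal $t$ pays a fraction $\Psi_{e,t}(\bx_e)$ of $c_e(z_e)$ and a fraction $\Phi_{s,t}(\brho_s)$ of $d_s(y_s)$. The fractions are nonnegative and sum to one over $t$. The marginal costs of a path $P$ to $t$, and of source $s$ for $t$, are
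\[
C_P(f)=\sum_{e\in P}\frac{c_e(z_e)\Psi_{e,t}(\bx_e)}{x_{e,t}},\qquad
\sigma_{s,t}=\frac{\partial}{\partial R_{s,t}}\big[d_s(y_s)\Phi_{s,t}(\brho_s)\big].
\]
The \emph{standard mechanism} of \cite{RRS} is $\Psi^0_{e,t}=x_{e,t}^n/\sum_j x_{e,j}^n$ and $\Phi^0_{s,t}=1/N$. For it,
\begin{equation}\label{grad}
C_P(f)=\sum_{e\in P}\ell_e(z_e)g_{e,t},\qquad \sigma_{s,t}=\tfrac1N\,d_s'(y_s)g_{s,t},
\end{equation}
where $g_e$ and $g_s$ are the gradients of the two norms at $\bx_e$ and $\brho_s$. At the zero vector we allow any nonnegative subgradient, which covers the limiting convention of \cite{RRS}. Our lower bounds use only positive flows and rates.

\begin{defn}
A mechanism $(\Psi,\Phi)$ is \emph{admissible} if an edge used by a single terminal is charged entirely to that terminal, and each payment $d_s(y_s)\Phi_{s,t}(\brho_s)$ is differentiable and nondecreasing in $R_{s,t}$ when all rates are positive. It is \emph{oblivious} if each $\Phi_{s,t}$ is a fixed function, continuously differentiable at positive rates. It is \emph{cost-aware} if $\Phi$ may be chosen after the source costs are known, but before the network and the polytope are.
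\end{defn}

Both source-splitting rules considered in \cite{RRS}, together with $\Psi^0$, are admissible and oblivious.

\begin{defn}
A feasible flow-rate is a \emph{Wardrop flow-rate} if the following hold for every $t$.
\begin{enumerate}
\item $\sum_{P\in\cP_{s,t}}f_P=R_{s,t}$ for all $s$.
\item $\bR_t\in B$.
\item $C_P(f)\le C_Q(f)$ whenever $P,Q\in\cP_{s,t}$ and $f_P>0$.
\item Suppose that $j$ belongs to every set that contains $i$ and is tight for $\bR_t$. Then $C_P(f)+\sigma_{i,t}\le C_Q(f)+\sigma_{j,t}$ for all $P\in\cP_{i,t}$ with $f_P>0$ and all $Q\in\cP_{j,t}$.
\end{enumerate}
\end{defn}

The price of anarchy $\rho_{\Psi,\Phi}(\cC,\cD,\cM)$ is the supremum of the cost of a Wardrop flow-rate divided by the minimum cost of a feasible flow-rate. It is taken over all networks with $N$ terminals, edge costs in $\cC$, source costs in $\cD$ and polytopes in $\cM$. We omit the subscript for the standard mechanism. We write $\cM_\theta$ for the set of polytopes with parameter (\ref{theta}) equal to $\theta$, and $\cM_c=\bigcup_{\theta<1}\cM_\theta$ for the correlated ones. Throughout, $1/0=\infty$.

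\section{Some Properties of the Slepian-Wolf Polytope}

We use three standard consequences of the supermodularity of conditional entropy; see \cite{Ed} and \cite[Section 3]{RRS}. The sets tight for a point of $\SW$ are closed under union and intersection. Every point of $\SW$ dominates a point of $B$, so some optimal flow-rate satisfies Conditions (1) and (2). Finally, for each ordering of $S$, the \emph{corner} with coordinates $H(X_s\mid\text{the sources preceding }s)$ lies in $B$.

\begin{lemma}\label{range}
(a) If $r,r^*\in B$, then $\theta r_s\le r^*_s$ for all $s$.

(b) Suppose that source $1$ attains the minimum in (\ref{theta}), and that $\theta<u<1/\theta$ or $u=1$. Then there are $r,r^*\in B$ with positive coordinates such that $r_1^*=ur_1$ and the differences $r_s-r_s^*$, $s\neq1$, are all nonnegative or all nonpositive.
\end{lemma}
\begin{proof}
The inequalities for $\{s\}$ and $S\setminus\{s\}$ give $H(X_s|X_{-s})\le r_s\le H(X_s)$ on $B$, which proves (a).

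For (b), let $v$ and $w$ be the corners of the orderings $(1,2,\dots,N_S)$ and $(2,\dots,N_S,1)$. Then $w_1=\theta v_1$, and $v_s\le w_s$ for $s\ne1$. The average $b$ of all corners has positive coordinates. If $u=1$, take $r=r^*=b$. Otherwise replace $v$ and $w$ by $(1-\eps)v+\eps b$ and $(1-\eps)w+\eps b$. For small $\eps>0$ we have $w_1/v_1<\min\{u,1/u\}$, so $r$ and $r^*$ can be chosen on the segment from $v$ to $w$.
\end{proof}

The next lemma is the usual optimality criterion for base polytopes. We include its short proof.

\begin{lemma}\label{exchange}
A point $r\in B$ minimizes $h\cdot r$ over $B$ if and only if $h_i\le h_j$ whenever $j$ belongs to every tight set containing $i$.
\end{lemma}
\begin{proof}
For such a pair, moving a little rate from $i$ to $j$ keeps $r$ in $B$, so the condition is necessary. Conversely, assume the condition and let $U_\tau=\{s:h_s\ge\tau\}$. For $i\in U_\tau$, the smallest tight set containing $i$ lies in $U_\tau$. Hence $U_\tau$ is a union of tight sets, and so $r$ minimizes $r(U_\tau)$ over $B$. Now use $h\cdot r=h_{\min}H(X_S)+\int_{h_{\min}}^\infty r(U_\tau)\,d\tau$.
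\end{proof}

\section{Characterizing Wardrop Flow-Rates}

In this section we derive the inequalities that every equilibrium satisfies, and then show how to build a network around a prescribed equilibrium. Let $\pi_{s,t}=\min_{P\in\cP_{s,t}}C_P(f)$.

\begin{lemma}\label{vi}
A flow-rate satisfying Conditions (1)--(3) is a Wardrop flow-rate if and only if each $\bR_t$ minimizes $\sum_s(\pi_{s,t}+\sigma_{s,t})r_s$ over $r\in B$.
\end{lemma}
\begin{proof}
For $j=i$, Condition (4) is Condition (3). If $j\ne i$ lies in every tight set containing $i$, then $\{i\}$ is not tight. So $R_{i,t}>0$, and some path in $\cP_{i,t}$ is used. Condition (4) then says that $\pi_{i,t}+\sigma_{i,t}\le\pi_{j,t}+\sigma_{j,t}$. Apply Lemma \ref{exchange}.
\end{proof}

For a class $\cC$ of edge costs, define
\[
\gamma(v)=\inf_{c\in\cC,\,z>0}\frac{c(vz)}{c(z)},\qquad
\Gamma(u)=\inf\Big\{\sum_i w_i\gamma(v_i):\ w_i>0,\ v_i\ge0,\ \sum_i w_i=1,\ \sum_i w_iv_i=u\Big\},
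\]
where the sums are finite. Thus $\Gamma$ is the largest convex function below $\gamma$ on $[0,\infty)$. It is finite and nonnegative with $\Gamma(0)=0$, and hence it is nondecreasing and continuous. Also $\Gamma(1)\le1$.

\begin{lemma}\label{upper}
Let $\Psi=\Psi^0$ and let the edge costs lie in $\cC$. Let $(f,R)$ be a Wardrop flow-rate, and let $(f^*,R^*)$ be any flow-rate satisfying Conditions (1) and (2); its quantities are marked with a star. Then $A=\sum_{s,t}\pi_{s,t}R_{s,t}>0$, and the number $u=\sum_{s,t}\pi_{s,t}R^*_{s,t}/A$ satisfies
\begin{equation}\label{edge}
\theta\le u\le1/\theta,\qquad uA\le\sum_e\ell_e(z_e)z_e^*,\qquad A^*\ge\Gamma(u)A.
\end{equation}
If moreover $\Phi=\Phi^0$, then
\begin{equation}\label{source}
D-D^*\le\sum_s d_s'(y_s)(y_s-y_s^*)\le N(u-1)A.
\end{equation}
\end{lemma}
\begin{proof}
A subgradient $g$ of a norm at $\bx$ satisfies $g\cdot\bx=\|\bx\|$ and $g\cdot\bx^*\le\|\bx^*\|$. So (\ref{grad}) and Conditions (1) and (3) give
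\[
\sum_{s,t}\pi_{s,t}R_{s,t}=\sum_PC_P(f)f_P=A,\qquad
uA\le\sum_PC_P(f)f^*_P\le\sum_e\ell_e(z_e)z_e^*.
\]
We have $A>0$ because some edge carries flow. The bounds on $u$ follow from Lemma \ref{range}(a).

If $u=0$, the last claim in (\ref{edge}) is trivial. Otherwise let $a+bv$, with $b\ge0$, be a supporting line of $\Gamma$ at $u$. For $c\in\cC$ and $z>0$,
\[
c(z^*)\ge\gamma(z^*/z)\,c(z)\ge a\,c(z)+b\,\ell(z)z^*.
\]
The inequality between the outer terms extends to $z=0$ by continuity. Summing over the edges gives $A^*\ge aA+buA=\Gamma(u)A$.

The first inequality in (\ref{source}) is convexity. For the second, Lemma \ref{vi} and (\ref{grad}) give
\[
0\le\sum_{s,t}(\pi_{s,t}+\sigma_{s,t})(R^*_{s,t}-R_{s,t})\le(u-1)A+\frac1N\sum_sd_s'(y_s)(y_s^*-y_s).
\]
\end{proof}

\begin{lemma}\label{prescribe}
Let $\cC$ be closed under rescaling. Fix an admissible mechanism, a polytope and the source costs. Let $R,R^*$ be rates with $\bR_t,\bR_t^*\in B$ and $R_{s,t}>0$ for all $s,t$, and evaluate $\sigma$ at $R$. Let $p_{s,t}\ge0$ be \emph{prices} such that each $\bR_t$ minimizes $\sum_s(p_{s,t}+\sigma_{s,t})r_s$ over $B$. Then the POA, over all networks with edge costs in $\cC$, is at least
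\begin{equation}\label{ratio}
\frac{\sum_{s,t}p_{s,t}R_{s,t}+D(R)}{\sum_{s,t}p_{s,t}R_{s,t}\,\Gamma(R^*_{s,t}/R_{s,t})+D(R^*)},
\end{equation}
provided that the numerator is positive.
\end{lemma}
\begin{proof}
Add $\kappa>0$ to every price. This does not change the minimizers, since $r(S)$ is constant on $B$. Fix a pair $(s,t)$, drop its subscripts, and let $u=R^*/R$. Choose $w_i,v_i$ as in the definition of $\Gamma(u)$, together with $c_i\in\cC$ and $z_i>0$, such that $\sum_iw_ic_i(v_iz_i)/c_i(z_i)\le\Gamma(u)+\kappa$. Join $s$ to $t$ by parallel edges, the $i$th having cost
\[
x\longmapsto\frac{p\,w_iR}{c_i(z_i)}\;c_i\Big(\frac{z_ix}{w_iR}\Big).
\]
(To obtain a simple graph, subdivide each edge into two edges of half the cost.) Only $t$ can use these edges.

With flow $w_iR$ on edge $i$, every edge has marginal cost $p$, and together they cost $pR$. Doing this for all pairs gives a Wardrop flow-rate, by Lemma \ref{vi}. The flows $v_iw_iR$ carry the rate $R^*$ at cost at most $pR(\Gamma(u)+\kappa)$. Now let $\kappa\to0$.
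\end{proof}

For $\cC_k$ one edge per pair suffices, so the network can be taken to be complete bipartite.

\paragraph{Remark.} Suppose that the mechanism is oblivious, and add $\eps d$ to some of the source costs, for a fixed source cost $d$. Each $\sigma_{s,t}$ changes by $O(\eps)$. We can offset this in the prices, and then add a common $O(\eps)$ to keep them nonnegative. So (\ref{ratio}) is recovered as $\eps\to0$. For oblivious mechanisms, a zero source cost may therefore be replaced by a small member of any class closed under rescaling. Taking $d(y)=1+y$ shows that these lower bounds also hold for strictly positive, strictly increasing source costs.

\section{The Price of Anarchy of the Standard Mechanism}

Define
\[
F(u)=\frac{1+N(u-1)_+}{\Gamma(u)+N(1-u)_+},\qquad \rho^\star_{\cC}(\theta)=\sup_{\theta\le u\le1/\theta}F(u),
\]
where $u$ ranges over real numbers. The function $F$ is continuous with values in $(0,\infty]$, and $F(1)\ge1$.

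Our examples use a smoothed version $\psi_\eps$ of $x\mapsto x_+$. It equals $0$ for $x\le-\eps$, equals $(x+\eps)^2/(2\eps)$ on $[-\eps,0]$, and equals $x+\eps/2$ for $x\ge0$.

\begin{theo}\label{main}
Let $\cC$ be closed under rescaling. For every $\theta\in[0,1]$ and every polytope $\SW\in\cM_\theta$,
\[
\rho(\cC,\Dc,\{\SW\})=\rho^\star_{\cC}(\theta).
\]
\end{theo}
\begin{proof}
\emph{Upper bound.} Apply Lemma \ref{upper} with $(f^*,R^*)$ optimal, and put $D_0=(D-N(u-1)_+A)_+$. Then $D\le N(u-1)_+A+D_0$. From (\ref{source}) and $D^*\ge0$ we get $D^*\ge N(1-u)_+A+D_0$. Together with (\ref{edge}) this gives
\[
\frac{A+D}{A^*+D^*}\le\frac{(1+N(u-1)_+)A+D_0}{(\Gamma(u)+N(1-u)_+)A+D_0}\le\max\{F(u),1\}\le\rho^\star_{\cC}(\theta).
\]

\emph{Lower bound.} By continuity it is enough to reach $F(u)$ when $\theta<u<1/\theta$ or $u=1$. Take $r,r^*$ from Lemma \ref{range}(b), and let $\bR_t=r$ and $\bR^*_t=r^*$ for all $t$. Put $d_1=0$ and
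\[
d_s(y)=N^2\,\psi_\eps\big(N^{-1/m}y-\min\{r_s,r_s^*\}\big)\qquad(s\ne1).
\]
At $R$ we have $y_s=N^{1/m}r_s$ and $g_{s,t}=N^{1/m-1}$. So $\sigma_{1,t}=0$, and $\sigma_{s,t}=1$ for $s\ne1$. Take the prices $p_{1,t}=1$ and $p_{s,t}=0$ for $s\neq1$. All the sums $p_{s,t}+\sigma_{s,t}$ are equal, so Lemma \ref{prescribe} applies.

The differences $r_s-r_s^*$, $s\ne1$, have a common sign and add up to $(u-1)r_1$. Hence, as $\eps\to0$,
\[
D(R)\to N^2r_1(u-1)_+,\qquad D(R^*)\to N^2r_1(1-u)_+.
\]
The edge terms in (\ref{ratio}) are $Nr_1$ and $Nr_1\Gamma(u)$. So (\ref{ratio}) tends to $F(u)$.
\end{proof}

\begin{co}\label{closed}
For monomial edge costs, with the convention $0^0=1$,
\[
\rho^\star_{\cC_k}(\theta)=\begin{cases}
Na^{k-1}-(N-1)a^k,\quad a=\max\big\{\theta,\frac{N(k-1)}{k(N-1)}\big\}, & N>k,\\[3pt]
1, & N=k,\\[3pt]
\big(b^k+N(1-b)\big)^{-1},\quad b=\max\big\{\theta,(N/k)^{1/(k-1)}\big\}, & N<k.
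\end{cases}
\]
For polynomial edge costs, with $k\ge2$ an integer and $\beta=(k-1)k^{-k/(k-1)}$,
\[
\rho^\star_{\cC_{\le k}}(\theta)=\max\Big\{\frac1{1-\beta},\ \frac{N-(N-1)\theta}{1-\beta\theta}\Big\}.
\]
\end{co}
\begin{proof}
For $\cC_k$ we have $\Gamma(u)=u^k\ge1+k(u-1)$. Hence $F\le1$ on $[0,1]$ if $N\ge k$, and $F\le1$ on $[1,\infty)$ if $N\le k$. If $N>k$, then $F(1/a)=Na^{k-1}-(N-1)a^k$ for $0<a\le1$. This increases up to $a=N(k-1)/(k(N-1))$ and then decreases. If $N<k$, the convex function $u^k+N(1-u)$ has its minimum at $u=(N/k)^{1/(k-1)}$.

For $\cC_{\le k}$ we have $\gamma(v)=\min\{v,v^k\}$. A convex function below $\gamma$ has slope at most one. So $\Gamma(u)=u^k$ up to $u=k^{-1/(k-1)}$, and beyond that point $\Gamma$ is the tangent $u-\beta$. It follows that $F$ is nondecreasing on $[0,1]$. On $[1,\infty)$ it is a ratio of affine functions, and hence monotone. The supremum is therefore the larger of the values at $1$ and at $1/\theta$.
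\end{proof}

In particular, the worst case over all polytopes is
\[
\rho(\cC_k,\Dc,\cM_c)=\begin{cases}
\big(\frac Nk\big)^k\big(\frac{k-1}{N-1}\big)^{k-1}, & N>k,\\[4pt]
\big(N-(k-1)(N/k)^{k/(k-1)}\big)^{-1}, & N<k.
\end{cases}
\]
This is strictly below $\max\{N/k,k/N\}$ when $k>1$. For fixed $k$ and large $N$ it is asymptotic to $(1-1/k)^{k-1}N/k$. For fixed $N$ and large $k$ it is asymptotic to $k/(N\ln k)$.

We now restrict the source costs to a class $\cD$. For $\mu\ge0$, let $\lambda(\mu)\in[1,\infty]$ be the least $\lambda\ge1$ such that
\begin{equation}\label{smooth}
c(z)+N\mu\,\ell(z)(z^*-z)\le\lambda\,c(z^*),\qquad d(y)+\mu\,d'(y)(y^*-y)\le\lambda\,d(y^*)
\end{equation}
for all $c\in\cC$, $d\in\cD$, $z,y>0$ and $z^*,y^*\ge0$.

\begin{theo}\label{restricted}
If $\cC$ and $\cD$ are closed under rescaling, then $\rho(\cC,\cD,\cM_c)=\inf_{\mu\ge0}\lambda(\mu)$. The same value is obtained with two identical sources. In particular, $\rho(\cC_1,\cD_2,\cM_c)=N^2/(2N-1)$.
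\end{theo}
\begin{proof}
\emph{Upper bound.} By continuity, (\ref{smooth}) also holds at $z=0$ and $y=0$. Sum it over all edges and sources. By (\ref{edge}) and (\ref{source}), the terms containing $\mu$ have a nonnegative sum. So $A+D\le\lambda(\mu)(A^*+D^*)$.

\emph{Lower bound.} Let $\lambda\ge1$ be the POA for two identical sources of entropy one, and assume that it is finite. Call an \emph{item} any triple $(\alpha,\alpha^*,v)$ with $v\ge0$ of one of the forms
\[
\Big(\frac1N,\ \frac{c(vz)}{Nc(z)},\ v\Big),\qquad
\Big(\frac{d(y)}{yd'(y)},\ \frac{d(vy)}{yd'(y)},\ v\Big)\quad\text{with }d'(y)>0,
\]
where $c\in\cC$, $d\in\cD$ and $z,y>0$. The second inequality in (\ref{smooth}) is trivial when $d'(y)=0$. So (\ref{smooth}) says that $\alpha+\mu(v-1)\le\lambda\alpha^*$ for every item.

Take two items with $v_1>1>v_2$. Choose $r_1,r_2>0$ with $r_1+r_2=1$ and $r_1(v_1-1)=r_2(1-v_2)$. Then $\bR_t=(r_1,r_2)$ and $\bR^*_t=(v_1r_1,v_2r_2)$ lie in $B$. If item $s$ has the first form, put $p_{s,t}=1$ and $d_s=0$, which the remark after Lemma \ref{prescribe} permits. If it has the second form, put $p_{s,t}=0$ and
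\[
d_s(x)=\frac{N^2r_s}{yd'(y)}\,d\Big(\frac{yx}{N^{1/m}r_s}\Big).
\]
In both cases $p_{s,t}+\sigma_{s,t}=1$. Source $s$ contributes $N^2r_s\alpha_s>0$ to the numerator of (\ref{ratio}) and at most $N^2r_s\alpha^*_s$ to the denominator. Hence $\sum_sr_s(\alpha_s-\lambda\alpha_s^*)\le0$, that is,
\[
\frac{\alpha_2-\lambda\alpha_2^*}{1-v_2}\le\frac{\lambda\alpha_1^*-\alpha_1}{v_1-1}.
\]
The right side is nonnegative, because $\alpha_1^*\ge\alpha_1$. Let $\mu\ge0$ be its infimum over all items with $v_1>1$. Then $\alpha+\mu(v-1)\le\lambda\alpha^*$ for all items, so $\lambda(\mu)\le\lambda$.

For $\cC_1$ and $\cD_2$, finiteness of $\lambda(\mu)$ requires $\mu\ge1/N$ and $\mu>1/2$. In that range $\lambda(\mu)=\max\{N\mu,\ \mu^2/(2\mu-1)\}$. The minimum is at $\mu=N/(2N-1)$.
\end{proof}

\section{Other Splitting Mechanisms}

By Theorem \ref{main}, the standard mechanism has POA $\rho^\star_{\cC}(\theta)$ on $\cM_\theta$. We show that this is the best possible. When all terminals request the same rate from a source, one of them pays at most $1/N$ of its cost and one pays at least $1/N$. We let one of these terminals move, and hold the others in place at negligible cost.

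\begin{theo}\label{optimal}
Let $\cC$ be closed under rescaling, and let $(\Psi,\Phi)$ be admissible.
\begin{itemize}
\item[(a)] If the mechanism is oblivious, then $\rho_{\Psi,\Phi}(\cC,\Dc,\cM_\theta)\ge\rho^\star_{\cC}(\theta)$ for every $\theta\in[0,1]$.
\item[(b)] If it is cost-aware, then $\rho_{\Psi,\Phi}(\cC,\Dc,\cM_0)\ge\rho^\star_{\cC}(0)$.
\end{itemize}
\end{theo}
\begin{proof}
For $\theta=1$, apply Lemma \ref{prescribe} with $R^*=R$, zero source costs and unit prices. This gives $1/\Gamma(1)=F(1)$. Otherwise it suffices to reach $F(u)$ for a fixed $u\ne1$ with $\theta<u<1/\theta$, where $\theta=0$ in part (b).

In both parts only source $1$ has a nonzero cost. Choose a terminal $t$ whose share $\varphi=\Phi_{1,t}(1,\dots,1)$ satisfies $\varphi\le1/N$ if $u>1$, and $\varphi\ge1/N$ if $u<1$. All other terminals will request rate $1$ from source $1$. If $t$ requests $x$, then $y_1=Y(x)=(x^m+N-1)^{1/m}$, and we write $\bar d(x)=d_1(Y(x))$.

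We will construct instances, indexed by $\delta\to0$, for which (\ref{ratio}) takes the form
\begin{equation}\label{goal}
\frac{\sigma+(u-1)_++o(1)}{\sigma\,\Gamma(u)+(1-u)_++o(1)},\qquad \sigma=\sigma_{1,t}=\varphi+o(1).
\end{equation}
Without the error terms, this expression is nonincreasing in $\sigma$ if $u>1$, is nondecreasing if $u<1$, and equals $F(u)$ at $\sigma=1/N$. So the lower limit of (\ref{goal}) is at least $F(u)$, by the choice of $t$.

\medskip\noindent\emph{Part (a).} Let $W,V,Z$ be independent, with entropies $1$, $\theta\delta$ and $(1-\theta)\delta$. Let $X_1=(W,Z)$ and $X_2=(V,Z)$. For $\delta\le1$ the polytope lies in $\cM_\theta$, and
\[
B=\{r:\ r_1+r_2=1+\delta,\ \ \theta\delta\le r_2\le\delta\}.
\]
Fix $a_0$ such that $a_0$ and $ua_0$ both lie in $(\theta,1)$. Put $a=a_0\delta$, $x=1+\delta-a$ and $x^*=1+\delta-ua$. Let
\[
\bR_t=(x,a),\qquad \bR^*_t=(x^*,ua),\qquad \bR_j=\bR^*_j=(1,\delta)\quad(j\ne t),
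\]
and let $d_1(y)=\psi_{\delta^2}\big(y-Y(\min\{x,x^*\})\big)/Y'(1)$. Since $x-x^*=(u-1)a$,
\begin{equation}\label{dbar}
\bar d(x)=(u-1)_+a+o(a),\qquad \bar d(x^*)=(1-u)_+a+o(a).
\end{equation}
Also $\bar d\,'(x)=1+o(1)$. As $\Phi_{1,t}$ is continuously differentiable,
\[
\sigma=\bar d\,'(x)\,\Phi_{1,t}+\bar d(x)\,\partial_t\Phi_{1,t}=\varphi+o(1).
\]
Put $p_{2,t}=\sigma$, and let all other prices be zero. Terminal $t$ is indifferent between the two sources. Each $j\ne t$ has $\sigma_{1,j}\ge0$ and takes the least possible rate from source $1$. So Lemma \ref{prescribe} applies, and dividing the numerator and denominator of (\ref{ratio}) by $a$ gives (\ref{goal}).

\medskip\noindent\emph{Part (b).} Now $\Phi$ may depend on $d_1$, so we fix $d_1$ first. Put $x_0=1-\delta^2$ and $x_1=x_0+\delta^3$. Let $d_1(y)=\psi_{\delta^4}(y-Y(x_0))/Y'(1)$ and $d_2=d_3=0$. This determines $\Phi$, and then $t$ and $\varphi$. Uniformly for $x\in[x_0,1+\delta]$,
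\[
\bar d(x)=(1+o(1))(x-x_0)+O(\delta^4).
\]
Let $\xi(x)$ be the payment of $t$ for source $1$ when it requests $x$. Then $\xi(1)=\varphi\,\bar d(1)=(\varphi+o(1))\delta^2$ and $0\le\xi(x_1)\le\bar d(x_1)=o(\delta^2)$. By the mean value theorem there is an $x\in(x_1,1)$ with $\sigma=\xi'(x)=\varphi+o(1)$.

Put $a=(x-x_0)/(u-1)$ if $u>1$, and $a=\delta$ if $u<1$. Let $x^*=x-(u-1)a$. If $u>1$, then $x^*=x_0$ and $a\ge\delta^3/(u-1)$. If $u<1$, then $x-x_0=o(a)$. In both cases (\ref{dbar}) holds, and $a=O(\delta)$.

For small $\kappa>0$, let $X_1=(W,X_2,X_3)$ have independent components, with
\[
H(X_1)=\tfrac32+\kappa,\qquad H(X_2)=\tfrac12,\qquad H(X_3)=\tfrac32+\kappa-a-x.
\]
This is possible because $H(W)=a+x-\frac12>0$. The polytope lies in $\cM_0$, and $B$ is given by $r(S)=H(X_1)$ and $0\le r_s\le H(X_s)$ for $s=2,3$. Let
\[
\bR_t=(x,a,H(X_3)),\qquad \bR^*_t=(x^*,ua,H(X_3)),\qquad \bR_j=\bR_j^*=(1,\tfrac12,\kappa)\quad(j\ne t).
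\]
Put $p_{2,t}=\sigma$ and $p_{3,j}=\sigma_{1,j}\ge0$ for $j\ne t$, and let the other prices be zero. The vector $p+\sigma$ is $(\sigma,\sigma,0)$ for $t$, who takes the largest possible rate from source $3$. It is $(\sigma_{1,j},0,\sigma_{1,j})$ for $j\ne t$, who takes the largest possible rate from source $2$. So Lemma \ref{prescribe} applies.

The numbers $\sigma_{1,j}$ do not depend on $\kappa$, so the terminals $j\ne t$ contribute $O(\kappa)$ to the edge terms of (\ref{ratio}). Letting $\kappa\to0$ for each $\delta$ gives (\ref{goal}).
\end{proof}

The examples above choose the polytope after the mechanism. Some inefficiency remains even if the mechanism is designed for the polytope.

\begin{theo}\label{always}
Let $k\ne N$ and $\SW\in\cM_c$. Every admissible mechanism, even a cost-aware one, satisfies $\rho_{\Psi,\Phi}(\cC_k,\Dc,\{\SW\})>1$.
\end{theo}
\begin{proof}
By Lemma \ref{range}(b), $B$ contains a segment $\{r+\tau q:|\tau|\le\tau_0\}$ of positive vectors, with $\tau_0>0$, $q_1=1$ and $q(S)=0$. Put $Y(x)=(x^m+(N-1)r_1^m)^{1/m}$. Let $d_1(y)=(y-Y(r_1-\tau_0))_+^2$ and $d_s=0$ for $s\ne1$, and write $\bar d=d_1\circ Y$.

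Let $\xi_t(x)$ be the payment of $t$ for source $1$ when it requests $x$ and the others request $r_1$. Then $\xi_t(r_1-\tau_0)=0$ and $\sum_t\xi_t(r_1)=\bar d(r_1)>0$. If $k\xi_t'=\bar d\,'$ held on $(r_1-\tau_0,r_1)$ for every $t$, integrating would give $k=N$. So $k\xi_t'(x)\ne\bar d\,'(x)$ for some $t$ and some $x$ in this interval.

Let $\bR_t=r+(x-r_1)q$ and $\bR_j=r$ for $j\ne t$. Fix $K>\max_{s,j}\sigma_{s,j}$. Join each source $s$ to each terminal $j$ by one edge, whose monomial cost has marginal cost $K-\sigma_{s,j}$ at flow $R_{s,j}$. By Lemma \ref{vi} this is a Wardrop flow-rate. We may move $\bR_t$ in either direction along $q$, and the derivative of the social cost is
\[
k\sum_s(K-\sigma_{s,t})q_s+\bar d\,'(x)=\bar d\,'(x)-k\xi_t'(x)\ne0.
\]
Hence the flow-rate is not optimal.
\end{proof}

It is natural to expect that the equal split is optimal for each individual polytope as well. This fails already for two symmetric sources and linear edge costs.

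\begin{theo}\label{tailored}
Suppose that $\eps:=m\delta(1+\delta)^m\le10^{-3}$ and $N\delta\ge10^3$. Let $\SW$ be the polytope of two sources with $H(X_s|X_{-s})=1$ and $H(X_s)=1+\delta$. There is an admissible oblivious mechanism $(\Psi^0,\Phi)$ such that
\[
\rho_{\Psi^0,\Phi}(\cC_1,\Dc,\{\SW\})\le0.91\,N\delta<0.99\,N\delta\le\rho(\cC_1,\Dc,\{\SW\}).
\]
\end{theo}
\begin{proof}
By Corollary \ref{closed}, the standard mechanism has POA $(1+N\delta)/(1+\delta)\ge0.99N\delta$.

Let $\chi:[0,\infty)\to[0,1]$ be smooth and nondecreasing, with $\chi(r)=\frac14+\frac{r-1}{2\delta}$ on $[1,1+\delta]$. Define
\[
\Phi_{s,t}=\frac1N\Big(1+\chi(R_{s,t})-\frac1N\sum_j\chi(R_{s,j})\Big).
\]
This mechanism is admissible and oblivious.

Take a Wardrop flow-rate, and write $R_{s,t}=1+\delta q_{s,t}$, where $q_{s,t}\in[0,1]$ and $q_{1,t}+q_{2,t}=1$. Let $\bar q_s$ be the mean of $q_{s,t}$ over $t$. Put $Q=\sum_t(q_{s,t}-\bar q_s)^2$, which is the same for both sources. With $D_s=d_s(y_s)$ and $b_s=\delta\,d_s'(y_s)y_s^{1-m}\ge0$, we have
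\begin{equation}\label{sig}
N\delta\,\sigma_{s,t}=b_sR_{s,t}^{m-1}\Big(1+\frac{q_{s,t}-\bar q_s}2\Big)+\frac{N-1}{2N}D_s.
\end{equation}
The map $q\mapsto(1+\delta q)^{m-1}$ is $\eps$-Lipschitz on $[0,1]$. Hence $1\le R_{s,t}^{m-1}\le1+\eps$ and $\big|\sum_tR_{s,t}^{m-1}(q_{s,t}-\bar q_s)\big|\le\eps Q$.

We compare $R$ with rates in which every terminal requests $1+\delta\omega_s$ from source $s$, where $\omega_s\ge0$ and $\omega_1+\omega_2=1$. Let $D_s(\omega)$ be the resulting source costs, and let $D(\omega)$ be their sum. Put $\Delta_s=\bar q_s-\omega_s$, so that $\Delta_2=-\Delta_1$, and put $M=\max_t|q_{1,t}-\omega_1|\le1$. Convexity gives
\begin{equation}\label{conv}
D_s-D_s(\omega)\le b_s\sum_tR_{s,t}^{m-1}(q_{s,t}-\omega_s)\le b_s\big(\eps Q+(1+\eps)N(\Delta_s)_+\big).
\end{equation}
Since all rates are at least one, $\sum_{s,t}\pi_{s,t}\le A$. Lemma \ref{vi} therefore gives $\sum_{s,t}\sigma_{s,t}(q_{s,t}-\omega_s)\le MA$. We substitute (\ref{sig}), and use the first inequality of (\ref{conv}) together with
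\[
\sum_tR_{s,t}^{m-1}(q_{s,t}-\bar q_s)(q_{s,t}-\omega_s)\ge(1-\eps)Q.
\]
The result is
\begin{equation}\label{key}
D-D(\omega)+\tfrac13(b_1+b_2)Q+\tfrac12(N-1)\Delta_1(D_1-D_2)\le M\,N\delta A.
\end{equation}

Let $(f^*,R^*)$ be optimal and satisfy Conditions (1) and (2). Scale all costs so that $N\delta(A+D^*)=1$. Then $D^*\le0.001$. We claim that $D<0.9$.

Averaging the rates over the terminals does not increase $y_s$. So (\ref{key}) with $\omega=\bar q$ gives $(b_1+b_2)Q\le3$. From now on let $\omega$ correspond to the average of $R^*$ over the terminals, so that $D(\omega)\le0.001$. By symmetry we may assume that $\Delta_1\ge0$. Then (\ref{conv}) gives $D_2\le0.004$.

Suppose that $D\ge0.9$. Then $D_1\ge0.896$ and $D_1-D_2\ge0.892$, and (\ref{key}) yields
\[
M\ge0.899,\qquad b_1Q\le0.31,\qquad N\Delta_1\le0.23.
\]
Now (\ref{conv}) for $s=1$ gives $0.895\le0.003+1.001\cdot0.23\,b_1$. So $b_1>3$, and hence $Q<0.11$. But then $M\le\sqrt Q+\Delta_1<0.6$, a contradiction. This proves the claim.

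Thus $D\le0.9N\delta(A+D^*)$. By (\ref{edge}) with $\Gamma(u)=u$, we also have $A\le(1+\delta)A^*$. Therefore
\[
A+D\le(1+0.9N\delta)(1+\delta)(A^*+D^*)\le0.91N\delta\,(A^*+D^*).
\]
\end{proof}

\section{Future Directions}

We have determined the POA of the standard mechanism for every polytope, and the best POA that an admissible oblivious mechanism can guarantee for every $\theta$. Two finer questions remain open.

\paragraph{Mechanisms that know more.} Theorems \ref{always} and \ref{tailored} show that the best POA for a given correlated polytope exceeds one when $k\ne N$, and that it can be smaller than $\rho^\star_{\cC_k}(\theta)$. We have not determined its value. Nor do we know whether Theorem \ref{optimal}(b) extends to $0<\theta<1$.

\paragraph{Restricted source costs on a fixed polytope.} The lower bound in Theorem \ref{main} uses source costs that are almost zero below a threshold. For classes such as $\cD_2$, Theorem \ref{restricted} gives only the worst case over all polytopes. The POA of an individual polytope may then depend on more than $\theta$.

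\end{document}
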